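\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathscr B}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cH}{\mathscr H}
\newcommand{\cK}{\mathscr K}
\newcommand{\cM}{\mathscr M}
\newcommand{\cO}{\mathscr O}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cV}{\mathscr V}
\newcommand{\cW}{\mathscr W}
\newcommand{\gM}{\mathfrak M}
\newcommand{\sS}{\mathsf S}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
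\newcommand{\ra}{\rangle}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sEnd}{\mathscr End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\title[Rigid stable vector bundles on HK manifolds of Kummer type]{Existence and uniqueness of rigid stable vector bundles on HK manifolds of Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Grady proved that a general polarized hyperk\"ahler (HK) fourfold $(M,h)$ of Kummer type with suitable numerical invariants carries exactly one slope stable vector bundle of rank $4$, first Chern class $h$ and discriminant $c_2(M)$. We show that this is true on every such fourfold and for every K\"ahler class, and that the numerical conditions are necessary. More generally, in every dimension $2n\ge 4$ and for every $r\ge 2$, we count the stable bundles of rank $r^n/g$, where $g=\gcd(r,n+1)$, with the analogous first Chern class and discriminant. Away from a locally finite set of walls there are exactly $g^2$ of them; they are rigid and they form one orbit of $\Aut^0(M)$. They exist for all K\"ahler classes on all the manifolds in question if and only if $r=2$.
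\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A rigid stable vector bundle on a polarized $K3$ surface is determined by its Mukai vector. O'Grady \cite{OG22,OG24a} obtained existence and uniqueness theorems of the same kind for general polarized hyperk\"ahler (HK) varieties of type $K3^{[n]}$; see \cite{OG26} for a survey. For Kummer type he proved the following result \cite[Theorem~1.1]{OG24b}. Let $q$ be the Beauville--Bogomolov--Fujiki form, and let $\dv(h)$ be the nonnegative generator of $q(h,H^2(M;\ZZ))$. Let $(M,h)$ be a \emph{general} polarized HK fourfold of Kummer type with $\dv(h)=2$ and $q(h)\equiv-6\pmod{16}$, or with $\dv(h)=6$ and $q(h)\equiv-6\pmod{144}$. Then $M$ carries a unique $h$ slope stable vector bundle of rank $4$ with $c_1=h$ and discriminant $c_2(M)$, and this bundle is rigid.

O'Grady suggested that there should be similar theorems for the ranks $r^2/\gcd(r,3)$, and in higher dimension. Section~5 of \cite{OG24b}, which is due to the referee of that paper, produces rigid modular bundles on generalized Kummer varieties of any dimension from equivariant semi-homogeneous bundles. Beyond rank $4$ on fourfolds, their discriminant, stability and uniqueness are not determined there. Equivariant semi-homogeneous bundles also appear as Fourier--Mukai kernels in the work of Magni \cite{Mag22} and, building on Yang \cite{Yan25}, of Donovan--Wang--Zhang \cite{DWZ26}, who deform them along twistor paths. We know of no further uniqueness theorem for Kummer type.

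In the present paper we treat all dimensions and all the ranks above, and we examine to what extent the word ``general'' is needed.

\subsection{Main results}
The discriminant of a sheaf $\cF$ of rank $R$ is $\Delta(\cF):=2Rc_2(\cF)-(R-1)c_1(\cF)^2$. In rank $4$ on fourfolds we obtain a complete answer.

\begin{thm}\label{thm:four}
Let $M$ be any HK fourfold of Kummer type, let $\omega$ be any K\"ahler class on $M$, and let $c\in\NS(M)$. There exists an $\omega$ slope stable vector bundle $\cF$ with
\[
\rk(\cF)=4,\qquad c_1(\cF)=c,\qquad \Delta(\cF)=c_2(M)
\]
if and only if $\dv(c)$ is even and $q(c)\equiv-6\pmod{16}$. In that case $\cF$ is unique up to isomorphism, it does not depend on $\omega$, and $H^p(M,\sEnd^0\cF)=0$ for all $p$.
\end{thm}

Now let $M$ be a HK manifold of Kummer type of dimension $2n\ge4$, and let $\Aut^0(M)$ be the group of its automorphisms which act trivially on $H^2(M)$. For $z,z'\in H^4(M;\QQ)$ we write $z\sim z'$ if $\int_M(z-z')\alpha^{2n-2}=0$ for all $\alpha\in H^2(M)$. Given an integer $r\ge2$, set
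\begin{equation}\label{numbers}
g:=\gcd(r,n+1),\qquad R:=\frac{r^n}{g},\qquad \kappa:=\frac{R^2(r^2-1)}{12r^2}.
\end{equation}
Let $y\in\NS(M)$ be a class such that
\begin{equation}\label{shape}
\gcd(\dv(y),2r)=2,\qquad \text{$y$ is divisible by $2$ if and only if $r$ is odd}.
\end{equation}
Then $\frac{R}{2r}y$ is integral. For a K\"ahler class $\omega$, let $\cM_\omega(r,y)$ be the set of isomorphism classes of $\omega$ slope stable vector bundles $\cF$ on $M$ with
\begin{equation}\label{invariants}
\rk(\cF)=R,\qquad c_1(\cF)=\frac{R}{2r}\,y,\qquad \Delta(\cF)\sim\kappa\, c_2(M).
\end{equation}

\begin{thm}\label{thm:main}
Let $M$, $r$, $y$ be as above. Then $\cM_\omega(r,y)$ is empty for every $\omega$ unless
\begin{equation}\label{congr}
q(y)\equiv-2(n+1)(r-1)^2\pmod{8r}.
\end{equation}
Suppose that \eqref{congr} holds, and let $\omega$ be a K\"ahler class.
\begin{enumerate}
\item If $\cM_\omega(r,y)$ is not empty, it has exactly $g^2$ elements, and they form one orbit of $\Aut^0(M)$.
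\item If $\cF\in\cM_\omega(r,y)$, then $H^p(M,\sEnd^0\cF)=0$ for all $p$. If $g=1$ or $n\ge4$, then moreover $\Delta(\cF)=\kappa\,c_2(M)$.
\item The set $\cM_\omega(r,y)$ is not empty in each of the following cases:
\begin{enumerate}
\item $q(\zeta,\omega)\ne0$ for all $\zeta\in\NS(M)$ with $-\frac32(n+1)R^2\kappa\le q(\zeta)<0$;
\item $g=1$, the class $y$ is ample, and $\omega=y$;
\item $r=2$. In this case $\cM_\omega(r,y)$ does not depend on $\omega$.
\end{enumerate}
\end{enumerate}
\end{thm}

One might hope that existence holds for all $M$ and all $\omega$, whatever the value of $r$. This fails in every case not covered by (3c). Nor can the hypothesis $g=1$ be dropped from (3b).

\begin{thm}\label{thm:sharp}
Let $n\ge2$ and $r\ge3$. There exist a polarized HK variety $(M,h)$ of Kummer type of dimension $2n$ and a class $y\in\NS(M)$ satisfying \eqref{shape} and \eqref{congr} such that $\cM_h(r,y)$ is empty. If $r$ is odd and divides $n+1$, one may take $y=2h$.
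\end{thm}

\begin{rmk}
For a polarized variety $(M,h)$, take $y=h$ if $r$ is even and $y=2h$ if $r$ is odd. For odd $r$, conditions \eqref{shape} and \eqref{congr} then read $\gcd(\dv(h),r)=1$ and $2q(h)\equiv-(n+1)\pmod r$. Item (3a) applies to $\omega=h$ outside finitely many Noether--Lefschetz divisors of the moduli space. If $r$ is coprime to $n+1$, then (3b) gives a unique stable bundle of rank $r^n$ on \emph{every} $(M,h)$ satisfying the numerical conditions. For $n=2$ we get the ranks proposed in \cite{OG24b}. Uniqueness fails when $g>1$: for example, we find nine bundles of rank $3$ on fourfolds and four bundles of rank $4$ on sixfolds.
\end{rmk}

\begin{rmk}
In general one cannot replace $\sim$ by equality in \eqref{invariants}. For $n=2$ and $r=3$ we have $\ch(\sEnd\cF)=9-\Delta(\cF)+\Delta(\cF)^2/24$ and $\chi(\sEnd\cF)=3$. Since $c_2(M)\in\Sym^2H^2(M)$ and $\int c_2(M)^2=756$, this gives $\int\Delta(\cF)^2=432$, whereas $\int(\kappa c_2(M))^2=336$.
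\end{rmk}

\begin{rmk}
Two questions are left open. For $r\ge3$ we do not determine exactly on which of the walls in (3a) existence fails. For $(n,r)\ne(2,2)$ we do not classify the stable bundles of rank $R$ and discriminant $\kappa c_2(M)$ whose first Chern class is not of the form given by \eqref{shape} and \eqref{invariants}.
\end{rmk}

\subsection{Outline of the proof}
The proof in \cite{OG24b} specializes to a Lagrangian fibration and requires a study of its singular fibers. We use the Hilbert--Chow contraction instead. Let $A$ be an abelian surface and $N\subset A^{n+1}$ the kernel of the summation map. A bundle $\cF$ of rank $R$ on $K_n(A)$ which is stable for a K\"ahler class close to the contraction gives a semistable reflexive sheaf on $N$. We combine Bogomolov's inequality on $N$ with a local estimate along the exceptional divisor. The outcome is a lower bound for $\Delta(\cF)$ in terms of the degree $b$ of $\cF$ on a contracted line: if $\Delta(\cF)\sim\kappa c_2$, then $\kappa\ge b(R-b)/3$. The invariants \eqref{invariants} give equality, and this forces $\cF$ to come from an equivariant simple semi-homogeneous bundle on $N$. Such bundles can be counted.

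We move the count to other manifolds along twistor paths, by the method of Verbitsky \cite{Ver96,Ver97} and Markman \cite{Mar20,Mar24}; see \cite{BBMVZ} for a recent use of it in type $K3^{[n]}$. This gives uniqueness everywhere, and existence off the walls. To deal with a wall $\xi^\perp$ we use twistor paths which stay inside $\xi^\perp$. In cases (3b) and (3c) a lattice computation shows that such a path can reach a neighborhood of a suitable Hilbert--Chow contraction, where stability is known.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains preliminaries. We construct the bundles on $K_n(A)$ in Section~\ref{sec:construct}, and we characterize them by the inequality above in Section~\ref{sec:bog}. Section~\ref{sec:twistor} deals with twistor paths and Section~\ref{sec:lattice} with lattices. Theorems~\ref{thm:four} and~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. The appendix is on semi-homogeneous bundles.

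\subsection{Conventions}
\begin{itemize}
\item Throughout, $n\ge2$, $m:=n+1$, and $G$ is the symmetric group on $m$ letters.
\item HK manifolds need not be projective. Stable means slope stable.
\item First Chern classes are integral. Classes of higher degree are taken in rational cohomology.
\item The slope of a bundle on an abelian variety is the class $c_1/\rk$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalized Kummers}\label{subsec:kummer}
Let $A$ be an abelian surface, let $N=N_A\subset A^m$ be the kernel of the summation map, and let $K=K_n(A)\to N/G$ be the Hilbert--Chow resolution. Its exceptional divisor $D$ has class $2\delta$, and $-\delta$ is relatively ample. For $x\in H^2(A)$, let $x_N\in H^2(N)$ be the sum of the pull-backs of $x$ by the $m$ projections, and let $\mu(x)\in H^2(K)$ be the corresponding class. The map $\mu$ preserves the quadratic forms, and
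\[
H^2(K;\ZZ)=\mu(H^2(A;\ZZ))\oplus^{\perp}\ZZ\delta,\qquad q(\delta)=-2m.
\]
The group $A[m]$ acts by translations on $N$ and on $K$, and it is a subgroup of $\Aut^0(K)$. On any deformation $M$ of $K$, a line bundle of class $\alpha$ has Euler characteristic $m\binom{q(\alpha)/2+n}{n}$; see \cite[Section~2.2]{OG24b} for these facts. It follows that
\begin{equation}\label{fujiki}
\int_M\alpha^{2n}=m(2n-1)!!\,q(\alpha)^n,\qquad \int_Mc_2(M)\alpha^{2n-2}=6m^2(2n-3)!!\,q(\alpha)^{n-1}.
\end{equation}
In particular, a sheaf is modular in the sense of \cite{OG22} if and only if $\Delta\sim\kappa c_2(M)$ for some $\kappa\in\QQ$.

Let $X$ be the reduced fiber product of $K$ and $N$ over $N/G$, with projections $\eta\colon X\to K$ and $\tau\colon X\to N$. The map $\eta$ is finite and flat \cite{Hai01}. Hence, if $\cE$ is a $G$-equivariant vector bundle on $N$, then
\[
\Phi(\cE):=(\eta_*\tau^*\cE)^G
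\]
is a vector bundle of the same rank on $K$. By the Bridgeland--King--Reid equivalence \cite{BKR01}, in the form given by Krug \cite{Kru18} (see \cite[Section~5.2]{OG24b}), we have
\begin{equation}\label{bkr}
\Ext^p_K(\Phi(\cE),\Phi(\cE'))\cong\Ext^p_N(\cE,\cE')^G,\qquad \Phi(\cO_N)=\cO_K.
\end{equation}

The fixed locus in $N$ of a transposition is called a \emph{diagonal}. It is isomorphic to $A^{n-1}$, hence connected. Let $N_0\subset N$ be the complement of the diagonals, so that $N_0/G=K\setminus D$. Let $N_*\subset N$ be the set of points lying on at most one diagonal; its complement has codimension $4$. Let $X_*\subset X$ and $K_*\subset K$ be the corresponding open sets. The complement of $K_*$ has codimension $2$. The map $X_*\to N_*$ is the blow-up of the diagonals, and we denote its exceptional divisor by $\wt D$. We have $K_*=X_*/G$ and $\eta^*D=2\wt D$.

\subsection{Marked manifolds}\label{subsec:marked}
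Let $U_1,U_2,U_3$ be hyperbolic planes with standard bases $e_i,f_i$. Let $L:=U_1\oplus U_2\oplus U_3$ and $\Lambda:=L\oplus\ZZ\delta$, where $q(\delta)=-2m$. Identify $L$ with the second cohomology of the oriented torus $\RR^4/\ZZ^4$. Every compatible structure of complex torus on it gives a $\Lambda$-marked generalized Kummer, and all of these lie in one connected component $\gM$ of the moduli space of marked HK manifolds. Every HK manifold of Kummer type of dimension $2n$ has a marking in $\gM$. We view periods as oriented positive planes in $\Lambda_\RR$. We use the following known results.

\begin{enumerate}
\item[(M1)] For $e\in\Lambda$ isotropic and $v\in e^\perp$, the Eichler transvection
\[
t_{e,v}(x):=x+q(x,e)v-q(x,v)e-\tfrac12q(v)q(x,e)e
\]
is a monodromy operator, so that composing markings with it preserves $\gM$. Indeed, the monodromy group contains every orientation preserving isometry of determinant $1$ which acts trivially on $\Lambda^\vee/\Lambda$ \cite{Mar23,Mon16}.
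\item[(M2)] There is a monodromy invariant set of primitive classes of negative square in $\Lambda$, the MBM classes, with the following property. For $M\in\gM$, the K\"ahler cone $\cK(M)$ is a connected component of the complement, in the positive cone, of the hyperplanes orthogonal to the MBM classes in $\NS(M)$ \cite[Theorems~1.17 and~1.19]{AV15}.
\item[(M3)] Every oriented positive plane is the period of some $M\in\gM$. If $\cK(M)$ is the whole positive cone, then $M$ is the only point of $\gM$ with that period \cite[Theorem~2.2]{Mar11}.
\item[(M4)] Every oriented positive plane in $L_\RR$ is the period of one of the tori above \cite{Shi78}.
\end{enumerate}
We also use Eichler's criterion \cite[Proposition~3.3]{GHS09}: if $\Lambda'$ is an even lattice containing two orthogonal hyperbolic planes, then two primitive vectors of the dual lattice which have the same square and are congruent modulo $\Lambda'$ are related by a product of Eichler transvections of $\Lambda'$.

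\subsection{Variation of stability}\label{subsec:walls}
Let $\cF$ be a vector bundle of rank $R$ on $M\in\gM$. Let $Z(\cF)\subset\NS(M)$ be the set of classes $Rc_1(\cF')-\rk(\cF')c_1(\cF)$, where $\cF'\subset\cF$ is a subsheaf with $0<\rk(\cF')<R$. By \eqref{fujiki}, $\cF$ is $\omega$ stable if and only if $q(\zeta,\omega)<0$ for all $\zeta\in Z(\cF)$, and likewise for semistability. We use the same definition when $\omega$ is nef and big. If $\omega$ is K\"ahler, then $q(\cdot,\omega)$ is bounded above on $Z(\cF)$ \cite[Chapter~V, \S7]{Kob87}.

An \emph{$a$-wall} is a hyperplane $\zeta^\perp\subset H^{1,1}_\RR(M)$ with $\zeta\in\NS(M)$ and $-a\le q(\zeta)<0$. The $a$-walls are locally finite in the positive cone. The next lemma is the K\"ahler version of the wall and chamber decomposition of \cite[Section~3]{OG22}.

\begin{lmm}\label{lmm:walls}
The set of K\"ahler classes for which $\cF$ is stable is open and convex. Suppose that $\Delta(\cF)\sim\kappa c_2(M)$, and let $a:=\frac32mR^2\kappa$. If a K\"ahler class $\omega$ lies on the boundary of this set, then there exists $\zeta\in Z(\cF)$ with $q(\zeta,\omega)=0$ and $-a\le q(\zeta)<0$. In particular, stability of $\cF$ is constant on each connected component of the complement of the $a$-walls in $\cK(M)$.
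\end{lmm}

\begin{proof}
Convexity is clear. Write a given K\"ahler class as a positive combination of K\"ahler classes $\omega_i$ forming a basis of $H^{1,1}_\RR(M)$. If $\zeta\in Z(\cF)$ is nonnegative at some point of a small neighborhood of the given class, then the numbers $q(\zeta,\omega_i)$, which are bounded above, are also bounded below. There are finitely many such $\zeta$, and openness follows.

At a boundary point $\omega$ the bundle $\cF$ is properly semistable. Let $\cF'\subset\cF$ be a saturated subsheaf of the same slope, let $\cF'':=\cF/\cF'$, let $R',R''>0$ be their ranks, and let $\zeta\in Z(\cF)$ be the associated class. We have $\zeta\neq0$ because $\cF$ is stable for some class, and so $q(\zeta)<0$. Multiply the identity
\[
\frac{\Delta(\cF)}{R}=\frac{\Delta(\cF')}{R'}+\frac{\Delta(\cF'')}{R''}-\frac{\zeta^2}{RR'R''}
\]
by $\omega^{2n-2}$. Bogomolov's inequality for $\cF'$ and $\cF''$ \cite{BS94}, together with \eqref{fujiki}, gives $-q(\zeta)\le6m\kappa R'R''\le a$.
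\end{proof}

\section{Rigid stable bundles on generalized Kummers}\label{sec:construct}

\subsection{Statement of the main result}\label{subsec:setup}
Keep the notation of Section~\ref{subsec:kummer}. Let $\beta\in\NS(A)_\QQ$, and let $\cV$ be a simple semi-homogeneous bundle of slope $\beta$ on $A$. Let $\Sigma\subset\Pic^0(A)$ be the group of line bundles $P$ with $\cV\otimes P\cong\cV$. Define positive integers $\rho,\gamma$ and numbers $R_\beta,b_\beta$ by
\begin{equation}\label{rhogamma}
\rho:=\rk(\cV),\qquad\gamma^2:=|\Sigma[m]|,\qquad R_\beta:=\frac{\rho^n}{\gamma},\qquad b_\beta:=\frac{\rho-1}{2\rho}R_\beta.
\end{equation}
By Proposition~\ref{prp:summands}, the restriction of $\cV^{\boxtimes m}$ to $N$ has $\gamma^2$ pairwise nonisomorphic indecomposable summands $\cE_1,\dots,\cE_{\gamma^2}$. They are $G$-equivariant simple semi-homogeneous bundles of rank $R_\beta$ and slope $\beta_N$. We set $\cF_i:=\Phi(\cE_i)$. This is a variant of the construction in \cite[Section~5]{OG24b}; passing to summands makes the simplicity hypothesis imposed there unnecessary.

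\begin{prp}\label{prp:construct}
The bundles $\cF_1,\dots,\cF_{\gamma^2}$ are pairwise nonisomorphic and form one orbit of $A[m]$. They have the following properties, where $R=R_\beta$ and $b=b_\beta$.
\begin{enumerate}
\item $H^p(K,\sEnd^0\cF_i)=0$ for all $p$.
\item $\rk(\cF_i)=R$, $c_1(\cF_i)=R\mu(\beta)-b\delta$, and $\Delta(\cF_i)\sim\frac{b(R-b)}3c_2(K)$.
\item If $\gamma=1$ or $n\ge4$, then $\Delta(\cF_i)=\frac{b(R-b)}3c_2(K)$.
\item If $\theta\in\NS(A)$ is ample and $\omega\in\cK(K)$, then $\cF_i$ is stable for the K\"ahler class $\mu(\theta)+\epsilon\omega$ for all small $\epsilon>0$.
\end{enumerate}
\end{prp}

\subsection{Restriction to curves and surfaces}\label{subsec:surface}
Let $\theta\in\NS(A)$ be ample. For some $k>0$ the classes $k\mu(\theta)$ and $k\theta_N$ are the pull-backs of a very ample class on $N/G$. The following observation is familiar from the study of tautological bundles; compare \cite{Sta16,RZ21}.

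\begin{lmm}\label{lmm:updown}
Let $\cF$ be a vector bundle on $K$, and let $\cE:=(\tau_*\eta^*\cF)^{\vee\vee}$. If $\cE$ is $\theta_N$ stable, then $\cF$ is $\mu(\theta)$ stable. If $\cF$ is $\mu(\theta)$ semistable, then $\cE$ is $\theta_N$ semistable.
\end{lmm}

\begin{proof}
Subsheaves of $\cF_{|K\setminus D}$ correspond to $G$-invariant subsheaves of $\cE_{|N_0}$, and both extend to the whole variety. The correspondence multiplies degrees by $|G|$, because a general complete intersection curve in $N/G$ lies in $N_0/G$. It remains to note that the maximal destabilizing subsheaf of $\cE$ is $G$-invariant.
\end{proof}

Now take a general complete intersection surface in $N/G$, and let $Y\subset N$ and $\wt Y\subset X$ be its inverse images. By Bertini's theorem $Y$ is smooth, it lies in $N_*$, and it meets the diagonals transversally in a finite number $\nu>0$ of points. The map $\tau\colon\wt Y\to Y$ is the blow-up of these points. Let $C_1,\dots,C_\nu$ be the exceptional curves. Then $\eta$ maps each $C_j$ isomorphically onto a fiber of $D\to N/G$, and $\eta^*\delta$ restricts to $\sum_j[C_j]$. For $z\in H^4(K)$ we have
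\begin{equation}\label{degree}
\int_{\wt Y}\eta^*z=|G|\,k^{2n-2}\int_Kz\cdot\mu(\theta)^{2n-2}.
\end{equation}

\begin{lmm}\label{lmm:ctwo}
We have $\int_{\wt Y}\eta^*c_2(K)=3\nu$.
\end{lmm}

\begin{proof}
On $X_*$ the differentials $T_X\to\eta^*T_K$ and $T_X\to\tau^*T_N$ are injective. The cokernel of the first is $\cO_{\wt D}(2\wt D)$, which has degree $-2$ on $C_j$. The cokernel of the second is the tautological quotient line bundle on $\wt D$, which has degree $1$ on $C_j$. Since $T_N$ is trivial, $\int_{\wt Y}\eta^*\ch_2(T_K)=-3\nu$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:construct}, except item (3)}
The pull-back of $\cF_i$ to $N_0$ is $\cE_{i|N_0}$, and this determines $\cE_i$. Thus the first sentence follows from Proposition~\ref{prp:summands}.

Item (1) is proved as in \cite[Section~5.3]{OG24b}. The bundle $\sEnd^0\cE_i$ is a sum of nontrivial elements of $\Pic^0(N)$, so it has no cohomology. By \eqref{bkr}, $\Ext^p(\cF_i,\cF_i)$ and $H^p(K,\cO_K)$ have the same dimension, which is the claim.

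Let us prove (2). A transposition acts on the restriction of $\cE_i$ to its diagonal, and by Proposition~\ref{prp:summands} the $(-1)$-eigenbundle has rank $b$. Let $\cQ$ be the bundle on $\wt D$ obtained by pulling back these eigenbundles. Each transposition acts on $X_*$ as a reflection along the corresponding component of $\wt D$. Hence on $X_*$ we have an exact sequence
\begin{equation}\label{elementary}
0\lra\eta^*\cF_i\lra\tau^*\cE_i\lra\cQ\lra0.
\end{equation}
This gives the formula for $c_1(\cF_i)$. By (1), $\PP(\cF_i)$ extends to all small deformations of $K$. So $\Delta(\cF_i)$ remains of type $(2,2)$ on them, and $\cF_i$ is modular; see \cite[Corollary~5.2]{OG24b}. To find the constant, restrict \eqref{elementary} to $\wt Y$. There $\cQ$ becomes $\bigoplus_j\cO_{C_j}^{\oplus b}$. We have $\int\ch_2(\cO_{C_j})=\frac12$, $\Delta=c_1^2-2R\ch_2$ and $\Delta(\cE_i)=0$. It follows that $\int_{\wt Y}\eta^*\Delta(\cF_i)=\nu b(R-b)$. Now apply Lemma~\ref{lmm:ctwo} and \eqref{degree}.

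Lastly, $\cE_i$ is $\theta_N$ stable. By Lemma~\ref{lmm:updown} we get $q(\zeta,\mu(\theta))\le-1$ for all $\zeta\in Z(\cF_i)$. Since $q(\zeta,\omega)$ is bounded above, (4) follows.\qed

\subsection{The discriminant}
We prove item (3). Let $H:=H^4(K;\QQ)^{A[m]}$, and let $I\subset H$ be the subspace of classes which remain of type $(2,2)$ on all small deformations of $K$. We have $H^*(A^{[m]})\cong H^*(A)\otimes H^*(K)^{A[m]}$. Hence the formulas of G\"ottsche and Soergel \cite{GS93} give the following values. If $n=2$, then $\dim H=28$. If $n\ge3$, then $\dim H=36$ and $h^{3,1}(H)=6$. If $n\ge4$, then $b_4(K)=36$, so that $H=H^4(K;\QQ)$. Under either hypothesis of (3) it follows that $\Delta(\cF_i)\in I$. Of course $c_2(K)\in I$. By (2), it suffices to show that these two classes are proportional.

The Weil operators of the small deformations of $K$ generate a Lie algebra isomorphic to $\mathfrak{so}(H^2(K;\RR))$ \cite{LL97}, and $I_\RR$ is contained in the space of its invariants in $H_\RR$. The subrepresentation $\Sym^2H^2(K)\subset H$ has dimension $28$ and $h^{3,1}=5$, and its invariants are spanned by the dual form $q^\vee$. This settles the case $n=2$. For $n\ge3$ the quotient $H/\Sym^2H^2(K)$ has dimension $8$, and it is a nontrivial representation because it has $h^{3,1}=1$. A nontrivial irreducible representation of $\mathfrak{so}_7$ has dimension at least $7$. Therefore $\dim I\le2$.

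Both $\Delta(\cF_i)$ and $c_2(K)$ pull back to zero on $N_0$. So it suffices to show that $q^\vee$ does not, when $n\geq 3$. The pull-back of $q^\vee$ to $N_0$ is the restriction of $z:=\sum_{j=1}^6(x_j)_N(x_j')_N$, where $\{x_j\}$ and $\{x'_j\}$ are dual bases of $H^2(A)$. If it vanished, the $G$-invariant class $z$ would be a multiple of the sum $z'$ of the classes of the diagonals. Let $v\in\ZZ^m$ have sum zero, and pull back by the map $A\to N$, $x\mapsto(v_1x,\dots,v_mx)$. The classes $z$ and $z'$ get degrees $6(\sum v_i^2)^2$ and $\sum_{i<j}(v_i-v_j)^4$. These are $(24,2m+12)$ for $v=(1,-1,0,\dots,0)$, and $(96,4m+48)$ for $v=(1,1,-1,-1,0,\dots,0)$. The two pairs are not proportional.\qed

\section{A sharp Bogomolov inequality on generalized Kummers}\label{sec:bog}

\subsection{The result}
\begin{prp}\label{prp:bog}
Let $\theta\in\NS(A)$ be ample. Let $\cF$ be a $\mu(\theta)$ semistable vector bundle of rank $R$ on $K=K_n(A)$, and write $c_1(\cF)=R\mu(\beta)-b\delta$. Then
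\begin{equation}\label{bog}
\int_K\Bigl(\Delta(\cF)-\frac{b(R-b)}{3}\,c_2(K)\Bigr)\mu(\theta)^{2n-2}\ge0.
\end{equation}
If equality holds, then $R\ge R_\beta$. If moreover $R=R_\beta$ and $2b<R$, then $\cF$ is isomorphic to one of the bundles $\cF_i$ attached to $\beta$ in Section~\ref{subsec:setup}.
\end{prp}

\subsection{The local estimate}
Let $\tau\colon\wt Y\to Y$ be the blow-up of $\nu$ distinct points of a smooth projective surface, with exceptional curves $C_j$. We identify discriminants on surfaces with their degrees.

\begin{lmm}\label{lmm:local}
Let $\cG$ be a vector bundle of rank $R$ on $\wt Y$, of degree $b$ on each $C_j$. Then
\begin{equation}\label{localineq}
\Delta(\cG)-\Delta\bigl((\tau_*\cG)^{\vee\vee}\bigr)\ge\nu b(R-b).
\end{equation}
If equality holds, then $\cG_{|C_j}\cong\cO(1)^{\oplus b}\oplus\cO^{\oplus(R-b)}$ for all $j$.
\end{lmm}

\begin{proof}
Let $\cH$ be a bundle of rank $R$ and of degree $-s$ on each $C_j$, and let $\cH':=(\tau_*\cH)^{\vee\vee}$. Then $c_1(\cH)=\tau^*c_1(\cH')+s\sum[C_j]$. Riemann--Roch and the Leray spectral sequence give
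\[
\frac{\Delta(\cH)-\Delta(\cH')-\nu s(R-s)}{2R}=\chi(\cH')-\chi(\cH)=\operatorname{length}(\cH'/\tau_*\cH)+\operatorname{length}(R^1\tau_*\cH).
\]
Apply this to $\cH=\cG^\vee$, for which $s=b$, and to $\cH=\cG(\sum C_j)$, for which $s=R-b$. In both cases the numerator on the left is the difference of the two sides of \eqref{localineq}. This proves the inequality. If equality holds, then $R^1\tau_*\cH=0$, and hence $H^1(C_j,\cH_{|C_j})=0$, for both choices of $\cH$. The first vanishing says that the summands of $\cG_{|C_j}$ have degree at most $1$. The second says that they have degree at least $0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:bog}}
Let $\cE:=(\tau_*\eta^*\cF)^{\vee\vee}$. This is a $G$-equivariant reflexive sheaf on $N$ with $c_1(\cE)=R\beta_N$, and it is $\theta_N$ semistable by Lemma~\ref{lmm:updown}. Let $Y$ and $\wt Y$ be as in Section~\ref{subsec:surface}. Since $Y$ is general, $\cE$ is locally free along $Y$, and so $\cE_{|Y}\cong(\tau_*(\eta^*\cF_{|\wt Y}))^{\vee\vee}$. Lemmas~\ref{lmm:ctwo} and~\ref{lmm:local} give
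\begin{equation}\label{twoineq}
\int_{\wt Y}\eta^*\Bigl(\Delta(\cF)-\frac{b(R-b)}3c_2(K)\Bigr)\ge\int_Y\Delta(\cE)\ge0,
\end{equation}
the last step being Bogomolov's inequality. By \eqref{degree}, this proves \eqref{bog}.

Suppose that equality holds in \eqref{bog}, and hence twice in \eqref{twoineq}. By \cite[Chapter~IV, Theorem~4.1]{Nak04}, a semistable reflexive sheaf on a polarized projective manifold whose discriminant has degree zero is locally free, and it is filtered by subbundles whose successive quotients are projectively flat Hermitian bundles with the same class $c_1/\rk$. Apply this to $\cE$, and let $\cE'\subset\cE$ be a stable summand of the first step of the filtration. Then $\sEnd\cE'$ is unitary flat, hence a sum of elements of $\Pic^0(N)$. Thus $\cE'$ is simple semi-homogeneous of slope $\beta_N$. All such bundles have the same rank, which is $R_\beta$. Therefore $R\ge R_\beta$.

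Next we show that $\cF\cong\Phi(\cE)$. By Lemma~\ref{lmm:local}, the restriction of $\eta^*\cF$ to some fiber of the $\PP^1$-bundle $\wt D$ is $\cO(1)^{\oplus b}\oplus\cO^{\oplus(R-b)}$. This is an open condition on the fiber, and $G$ permutes the irreducible components of $\wt D$ transitively. We remove from $N_*$ a $G$-invariant nowhere dense closed subset of the diagonals, so that the condition holds on every fiber, and we shrink $X_*$ and $K_*$ accordingly. The complement of $K_*$ still has codimension at least $2$. Let $\cQ$ be the canonical quotient of $\eta^*\cF_{|\wt D}$ of rank $R-b$ which is trivial on the fibers, and let
\[
\cH:=\ker(\eta^*\cF\to\cQ)\otimes\cO(\wt D).
\]
On a fiber, the kernel is an extension of $\cO(1)^{\oplus b}$ by $\cQ(-\wt D)\cong\cO(1)^{\oplus(R-b)}$. So $\cH$ is trivial on all fibers of the smooth blow-up $X_*\to N_*$, and hence it is the pull-back of a vector bundle on $N_*$. That bundle agrees with $\cE$ on $N_0$, and therefore on $N_*$. We obtain $G$-equivariant inclusions on $X_*$:
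\[
\eta^*\cF\subset\tau^*\cE\subset\eta^*\cF(\wt D).
\]
Since $\eta^*D=2\wt D$, we have $(\eta_*\cO(\wt D))^G=\cO_{K_*}$. So the two outer terms both have invariant direct image $\cF$. Thus $\cF\cong\Phi(\cE)$ on $K_*$, and hence on $K$.

Finally, suppose that $R=R_\beta$ and $2b<R$. Then $\cE=\cE'$, and by Proposition~\ref{prp:summands} it is isomorphic as a vector bundle to some $\cE_i$. Since $\cE_i$ is simple, the linearization of $\cE$ is either that of $\cE_i$ or its twist by the sign character. In the second case the sequence \eqref{elementary} for $\cE$ would give $b=R-b_\beta>R/2$. Hence $\cF\cong\cF_i$.\qed

\section{Transport along twistor paths}\label{sec:twistor}

\subsection{Main result}
A holomorphic $\PP^{R-1}$-bundle $P$ on $M\in\gM$ is the projectivization of a twisted vector bundle $\cF$. The bundle $\sEnd^0\cF$ and the class $\Delta(P):=c_2(\sEnd\cF)$ depend only on $P$. So does stability, which is defined by testing on twisted subsheaves $\cF'$ the degree of $\mathscr Hom(\cF',\cF)$, an ordinary sheaf. Let $w(P)\in H^2(M;\ZZ/R)$ be the topological obstruction class, normalized so that $w(\PP(\cF))=c_1(\cF)\bmod R$ when $\cF$ is untwisted.

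Fix an integer $R\geq 2$, a class $c\in\Lambda$ and a number $\kappa\in\QQ$. For $M\in\gM$ and $\omega\in\cK(M)$, let $\sS(M,\omega)$ be the set of isomorphism classes of $\omega$ stable $\PP^{R-1}$-bundles $P$ on $M$ with
\[
w(P)=c\bmod R,\qquad\Delta(P)\sim\kappa c_2(M).
\]
Suppose that $c'\in\NS(M)$ is congruent to $c$ modulo $R\Lambda$. Then such a $P$ has trivial Brauer class. Since $\Pic(M)$ is a saturated subgroup of $\Lambda$, we have $P\cong\PP(\cF)$ for a unique vector bundle $\cF$ with $c_1(\cF)=c'$. In this situation we view $\sS(M,\omega)$ as a set of vector bundles.

\begin{dfn}
Let $\xi\in\Lambda$ be zero or primitive. A pair $(M,\omega)$ with $M\in\gM$ and $\omega\in\cK(M)$ is \emph{$\xi$-generic} if $\NS(M)\cap\omega^\perp=\ZZ\xi$. It is \emph{generic} if it is $0$-generic.
\end{dfn}

If $\xi\in\NS(M)$ and $\xi^\perp$ meets $\cK(M)$, then $(M,\omega)$ is $\xi$-generic for a very general $\omega\in\cK(M)\cap\xi^\perp$.

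\begin{prp}\label{prp:transport}
Let $(M,\omega)$ and $(M',\omega')$ be $\xi$-generic. There is a bijection $\sS(M,\omega)\to\sS(M',\omega')$ which is equivariant for an isomorphism $\Aut^0(M)\cong\Aut^0(M')$. It preserves the numbers $h^p(\sEnd^0\cF)$ and the validity of the equality $\Delta=\kappa c_2$.
\end{prp}

For $\xi=0$ this is essentially contained in \cite[Section~10]{Ver97} and \cite[Section~6]{Mar20}. We give the proof because we also need $\xi\ne0$, and because we assume only that the bundles are modular.

\subsection{One twistor line}
A pair $(M,\omega)$ determines a hyperk\"ahler metric, with complex structures $I,J,IJ$, where $I$ is the given one. The three K\"ahler classes span a positive $3$-space $W\subset\Lambda_\RR$, and $W^\perp\cap\Lambda=\NS(M)\cap\omega^\perp$. The twistor family consists of pairs $(M_t,\omega_t)$, where $\omega_t$ runs through a sphere in $W$, and the period of $M_t$ is the plane $W\cap\omega_t^\perp$.

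\begin{lmm}\label{lmm:oneline}
The sets $\sS(M_t,\omega_t)$ are identified by bijections with the properties listed in Proposition~\ref{prp:transport}.
\end{lmm}

\begin{proof}
We use the Kobayashi--Hitchin correspondence for twisted bundles \cite{Per21}. It identifies stable $\PP^{R-1}$-bundles on $(M_t,\omega_t)$ with isomorphism classes of $PU(R)$-connections whose curvature is primitive of type $(1,1)$ and whose adjoint bundle has no nonzero parallel section.

Let $\Theta$ be the curvature of the connection attached to $P\in\sS(M,\omega)$. We claim that $\Theta$ is invariant under the unit quaternions. The argument is that of \cite[Theorem~2.5]{Ver96}. Write $\Theta=\Theta_++\Theta_-$, where $J$ acts on $\Theta_\pm$ by $\pm1$. Both summands have type $(1,1)$ for $I$, so they are orthogonal to the form $\omega_J$. With respect to $J$, the form $\Theta_+$ is therefore primitive of type $(1,1)$, while $\Theta_-$ has type $(2,0)+(0,2)$. The pointwise Hodge--Riemann relations give a constant $C>0$ such that
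\[
\int_M\Delta(P)\,\omega_I^{2n-2}=C\bigl(\|\Theta_+\|^2+\|\Theta_-\|^2\bigr),\qquad
\int_M\Delta(P)\,\omega_J^{2n-2}=C\bigl(\|\Theta_+\|^2-\|\Theta_-\|^2\bigr).
\]
The left-hand sides agree by \eqref{fujiki}, because $\Delta(P)\sim\kappa c_2(M)$ and $q(\omega_I)=q(\omega_J)$. Hence $\Theta_-=0$. So $\Theta$ has type $(1,1)$ for both $I$ and $J$, which proves the claim.

Conversely, an invariant $2$-form is primitive of type $(1,1)$ on every $M_t$. Thus $\sS(M_t,\omega_t)$ is the set of isomorphism classes of $PU(R)$-connections with invariant curvature, with no nonzero parallel section of the adjoint bundle, and with the prescribed characteristic classes. This description does not involve $t$. Elements of $\Aut^0(M_t)$ preserve the metric and the three K\"ahler forms, so this group of diffeomorphisms does not depend on $t$ either. The numbers $h^p(\sEnd^0\cF)$ are constant by \cite[Corollary~8.1]{Ver96}.
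\end{proof}

\subsection{Proof of Proposition~\ref{prp:transport}}\label{subsec:paths}
If $\xi\neq0$, then $\xi$ is orthogonal to a K\"ahler class, so it has negative square and it is not MBM. Call a positive plane $\Pi\subset\Lambda_\RR$ \emph{good} if $\Pi^\perp\cap\Lambda=\ZZ\xi$. By (M2) and (M3), an oriented good plane $\Pi$ is the period of exactly one $M_\Pi\in\gM$, and $\cK(M_\Pi)$ is the positive cone. If $\omega\in\cK(M_\Pi)\cap\xi^\perp$, then every sheaf on $M_\Pi$ has degree zero. So a twisted bundle is $\omega$ stable if and only if it has no nonzero twisted subsheaf of smaller rank. Hence $\sS(M_\Pi,\omega)$ does not depend on such an $\omega$; call it $\sS(\Pi)$.

Every positive $3$-space $W\subset\xi^\perp_\RR$ containing $\Pi$ is attached to a pair $(M_\Pi,\omega)$. By Lemma~\ref{lmm:oneline}, the sets $\sS(\Pi)$ and $\sS(\Pi')$ are identified whenever the good planes $\Pi,\Pi'$, with any orientations, lie in a common positive $3$-space of $\xi^\perp_\RR$. The $3$-space of a $\xi$-generic pair contains good planes. It therefore suffices to join any two good planes by a chain of good planes in which consecutive members lie in such a $3$-space.

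Let $\la u,v\ra\subset\xi^\perp_\RR$ be any positive plane. Choose $x\in\xi_\RR^\perp$ such that $\la u,v,x\ra$ is a positive $3$-space and $x^\perp\cap\Lambda=\ZZ\xi$. If $\la u_1,v_1\ra$ and $\la u_2,v_2\ra$ are good, with $u_i$ close to $u$ and $v_i$ close to $v$, then
\[
\la u_1,v_1\ra,\quad\la u_1,x\ra,\quad\la v_2,x\ra,\quad\la u_2,v_2\ra
\]
is a chain of the required kind. The space of positive planes in $\xi^\perp_\RR$ is connected and the good ones are dense in it, so we are done.\qed

\section{A monodromy computation}\label{sec:lattice}

\subsection{Main result}
Let $r\ge2$ and let $y\in\Lambda$ satisfy \eqref{shape}. Then $y\equiv(r-1)\delta\pmod{2\Lambda}$. Note that \eqref{shape} and \eqref{congr} depend only on the class of $y$ modulo $2r\Lambda$.

\begin{prp}\label{prp:lattice}
Let $\xi\in\Lambda$ be zero, or a primitive class of negative square which is not MBM. Suppose that one of the following holds:
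\begin{enumerate}
\item[(i)] $\xi=0$;
\item[(ii)] $\gcd(r,m)=1$, $y$ satisfies \eqref{congr}, and $q(\xi,y)=0$;
\item[(iii)] $r=2$.
\end{enumerate}
After applying a monodromy operator to both $\xi$ and $y$, and in case {\rm(iii)} possibly changing the sign of $y$, we have
\begin{equation}\label{normaly}
y\equiv2\ell-(r-1)\delta\pmod{2r\Lambda},
\end{equation}
where $\ell\in L$ has positive square and is divisible by no prime factor of $r$. Moreover, if $\xi\ne0$, then
\begin{equation}\label{normalxi}
\xi=d\lambda+t\delta,\qquad d>0,\quad\lambda\in L,\quad q(\lambda)<0.
\end{equation}
\end{prp}

The purpose of \eqref{normalxi} is explained by the following lemma.

\begin{lmm}\label{lmm:model}
Let $\ell\in L$ have positive square, and let $\xi$ be zero or as in \eqref{normalxi}. There is an abelian surface $A$, with $K_n(A)\in\gM$ marked as in Section~\ref{subsec:marked}, such that $\ell$ and $\xi$ have type $(1,1)$ on $K_n(A)$. Moreover, there are an ample class $\theta\in\NS(A)$ and a K\"ahler class $\omega$ on $K_n(A)$ with $q(\xi,\mu(\theta))=q(\xi,\omega)=0$.
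\end{lmm}

\begin{proof}
We may assume that $\xi\ne0$. The lattice spanned by $\ell$ and $\lambda$ has signature $(1,1)$. By (M4) it lies in $\NS(A)$ for some torus $A$, and $A$ is projective because $q(\ell)>0$. A nonzero class in this lattice orthogonal to $\lambda$ has positive square, so up to sign it is an ample class $\theta$. Let $x:=-2mt/(d\,q(\lambda))$. The class $x\mu(\lambda)-\delta$ is orthogonal to $\xi$ and relatively ample over $N/G$. Take $\omega=\mu(\theta)+\epsilon(x\mu(\lambda)-\delta)$ with $\epsilon>0$ small.
\end{proof}

\subsection{Classes which are not MBM}
\begin{lmm}\label{lmm:mbm}
Let $\xi\in\Lambda$ be primitive of negative square and divisibility $d$. A monodromy operator maps $\xi$ to a class $d\lambda+t\delta$, where $\lambda=e_3+jf_3$ for some $j\in\ZZ$, $2|t|\le d$, and $2mt/d\in\ZZ$. The class $\xi$ is MBM if and only if $q(\lambda)\ge0$.
\end{lmm}

\begin{proof}
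The vector $\xi/d$ is primitive in $\Lambda^\vee$. It is congruent modulo $\Lambda$ to $t\delta/d$ for some integer $t$ with $2|t|\le d$, and $2mt/d\in\ZZ$. Then $q(\xi/d)-q(t\delta/d)$ is an even integer $2j$, and the first statement follows from Eichler's criterion and (M1).

If $q(\lambda)<0$, then $\xi$ is not MBM by Lemma~\ref{lmm:model}. Suppose that $q(\lambda)\ge0$. Identify $\Lambda$ with the orthogonal complement of $v=(1,0,-m)$ in the Mukai lattice $\ZZ\oplus L\oplus\ZZ$, so that $\delta=\pm(1,0,m)$. By \cite{Yos16} and \cite[Theorem~2.9]{KLM19}, $\xi$ is MBM if the saturation of $\ZZ v+\ZZ\xi$ contains a vector $s$ such that
\[
0\le\la s,s\ra<\la s,v\ra\le\tfrac12\bigl(\la v,v\ra+\la s,s\ra\bigr).
\]
Let $k:=2m|t|/d$, so that $k\le m$, and let $s:=(0,\pm\lambda,-k)$. For one choice of sign $s-\frac{k}{2m}v=\pm\xi/d$. We have $\la s,v\ra=k$ and $\la s,s\ra=q(\lambda)$. Since $q(\xi)<0$, we have $0\le q(\lambda)<k^2/2m\le k$. As $\la v,v\ra=2m$, the required inequalities hold.
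\end{proof}

\subsection{Proof of Proposition~\ref{prp:lattice}}
If $\xi\ne0$, put it in the form given by Lemma~\ref{lmm:mbm}. Then \eqref{normalxi} holds, and from now on we use only monodromy operators which fix $\xi$. The lattice $\Lambda':=\xi^\perp$ contains $U_1\oplus U_2$. It also contains the vector $v_0:=\delta+(2mt/d)f_3$, where we set $v_0:=\delta$ if $\xi=0$. Positivity of $q(\ell)$ can be arranged at the end, by adding to $\ell$ a large multiple of $r(e_1+f_1)$.

First we prove the proposition under the assumption that
\begin{equation}\label{surjective}
\tfrac12q(y,\Lambda')+r\ZZ=\ZZ.
\end{equation}
Write $y=2u+y_1$ with $u\in U_1\oplus U_2$ and $y_1\in U_3\oplus\ZZ\delta$. After changing $u$ by an element of $r(U_1\oplus U_2)$, we may assume that $\dv(u)$ divides $r$. Then \eqref{surjective} gives $\frac12q(y,\Lambda')=\ZZ$. In other words, the orthogonal projection of $y/2$ to $\Lambda'_\QQ$ is a primitive vector of $(\Lambda')^\vee$. Choose $k\in\ZZ$ so that the coefficient of $\delta$ in $y_2:=y_1+2kv_0$ is $1-r$. Since $y_1$ has even divisibility and $\Lambda$ is even, $q(y_2)\equiv q(y)\pmod8$. So there exists $x\in\ZZ$ such that
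\[
y':=2(e_1+xf_1)+y_2
\]
has the same square as $y$. We have $y'-y\in2\Lambda'$. Hence the projections of $y/2$ and $y'/2$ are primitive vectors of $(\Lambda')^\vee$ which have the same square and are congruent modulo $\Lambda'$. By Eichler's criterion they are related by a product of transvections of $\Lambda'$. These extend to transvections of $\Lambda$ fixing $\xi$, and their product maps $y$ to $y'$. The class $y'$ has the form \eqref{normaly}.

It remains to examine \eqref{surjective}. In case (i) it is part of \eqref{shape}. In case (ii) we have $y\in\Lambda'$, and $\frac12q(y)\equiv-m\pmod r$ by \eqref{congr}; so \eqref{surjective} holds. In case (iii) write $y=2\ell+k\delta$, with $\ell\in L$ and $k$ odd. If $\ell\notin2L$, then $y$ or $-y$ already has the form \eqref{normaly}. If $\ell\in2L$, then $m$ is odd by \eqref{shape}. Hence $\frac12q(y,v_0)\equiv mk\pmod 2$ is odd, and \eqref{surjective} holds.\qed

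\section{Proofs of Theorems~\ref{thm:four} and~\ref{thm:main}}\label{sec:proof}
Let $g,R,\kappa$ be as in \eqref{numbers}, and let $a:=\frac32mR^2\kappa$. Until Section~\ref{subsec:four} we let $M$ and $y$ be as in Theorem~\ref{thm:main}, and we define the sets $\sS$ of Section~\ref{sec:twistor} with $c=\frac{R}{2r}y$. Thus $\cM_\omega(r,y)=\sS(M,\omega)$.

\subsection{Generic K\"ahler classes}\label{subsec:generic}
\begin{lmm}\label{lmm:limit}
Let $A$ be an abelian surface and let $\theta\in\NS(A)$ be ample. There is a ball $B\subset H^{1,1}_\RR(K_n(A))$ centered at $\mu(\theta)$ with the following property. If a vector bundle of rank $R$ with $\Delta\sim\kappa c_2$ is stable for a K\"ahler class $\omega\in B$, then it is $\mu(\theta)$ semistable.
\end{lmm}

\begin{proof}
Choose $B$ so that every $a$-wall meeting $B$ contains $\mu(\theta)$. Let $\cF$ be such a bundle. The half-open segment $[\omega,\mu(\theta))$ consists of K\"ahler classes. Suppose that $\cF$ ceases to be stable at some point of it. By Lemma~\ref{lmm:walls}, the first such point lies on an $a$-wall $\zeta^\perp$ with $\zeta\in Z(\cF)$. This wall contains $\mu(\theta)$, hence also $\omega$, which contradicts $\omega$ stability. So $\cF$ is stable along the whole segment, and semistable in the limit.
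\end{proof}

By case (i) of Proposition~\ref{prp:lattice}, we may mark $M$ so that \eqref{normaly} holds. Let $\beta:=\ell/r$ and $b:=R(r-1)/2r$. Then
\begin{equation}\label{cbeta}
c\equiv R\beta-b\delta\pmod{R\Lambda},\qquad\kappa=\frac{b(R-b)}3,\qquad 2b<R.
\end{equation}
Let $A$ and $\theta$ be as in Lemma~\ref{lmm:model}, and let $K=K_n(A)$. Set $r':=r/\gcd(r,q(\ell)/2)$. Then \eqref{congr} holds if and only if $r'=1$. By \eqref{sigmasurface}, the numbers in \eqref{rhogamma} are
\begin{equation}\label{rbeta}
\rho=rr',\qquad\gamma=g\cdot\gcd(r',m),\qquad R_\beta=R\cdot\frac{(r')^n}{\gcd(r',m)}.
\end{equation}
By Proposition~\ref{prp:construct}(4) and the openness of stability, there is a K\"ahler class $\omega_0$ in the ball of Lemma~\ref{lmm:limit} such that all the $\cF_i$ are $\omega_0$ stable and $(K,\omega_0)$ is generic. By \eqref{cbeta}, every element of $\sS(K,\omega_0)$ is a $\mu(\theta)$ semistable vector bundle with $c_1=R\mu(\beta)-b\delta$ for which equality holds in \eqref{bog}.

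If $r'>1$, then $R_\beta>R$ because $n\ge2$, and $\sS(K,\omega_0)$ is empty by Proposition~\ref{prp:bog}. If $r'=1$, then $R_\beta=R$, $b_\beta=b$ and $\gamma=g$. In this case Propositions~\ref{prp:construct} and~\ref{prp:bog} give
\[
\sS(K,\omega_0)=\{\cF_1,\dots,\cF_{g^2}\}.
\]
Applying Proposition~\ref{prp:transport} with $\xi=0$, we obtain the following.

\begin{prp}\label{prp:generic}
Suppose that $(M,\omega)$ is generic. If \eqref{congr} fails, then $\cM_\omega(r,y)$ is empty. If \eqref{congr} holds, then $\cM_\omega(r,y)$ is one orbit of $\Aut^0(M)$, it has $g^2$ elements, and they satisfy item {\rm(2)} of Theorem~\ref{thm:main}.\qed
\end{prp}

\subsection{Unicity}
Let $\omega$ be any K\"ahler class, and let $\cF,\cF'\in\cM_\omega(r,y)$. By Lemma~\ref{lmm:walls}, both are stable for a nearby class $\omega'$ such that $(M,\omega')$ is generic. By Proposition~\ref{prp:generic}, condition \eqref{congr} holds, $\cF$ satisfies item (2), and $\cF'$ lies in the $\Aut^0(M)$-orbit of $\cF$, which has $g^2$ elements. Since $\Aut^0(M)$ preserves $\cM_\omega(r,y)$, this proves the first assertion of Theorem~\ref{thm:main}, and items (1) and (2).

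\subsection{Existence}
Assume \eqref{congr}. In case (3a) the class $\omega$ lies on no $a$-wall, and the result follows from Proposition~\ref{prp:generic} and Lemma~\ref{lmm:walls}.

In case (3b), let $B\subset\cK(M)$ be a ball centered at $y$ such that every $a$-wall meeting $B$ contains $y$. In case (3c), let $B:=\cK(M)$.

\begin{lmm}\label{lmm:onwall}
Let $\xi^\perp$ be an $a$-wall meeting $B$, with $\xi$ primitive. If $(M,\omega_1)$ is $\xi$-generic, then $\cM_{\omega_1}(r,y)$ is not empty.
\end{lmm}

\begin{proof}
The class $\xi$ is not MBM, and case (ii) or (iii) of Proposition~\ref{prp:lattice} applies. Dualizing identifies $\cM_{\omega_1}(r,y)$ with $\cM_{\omega_1}(r,-y)$. So, after changing the marking, we may assume that \eqref{normaly} and \eqref{normalxi} hold. Let $A,\theta,\omega$ be as in Lemma~\ref{lmm:model}, and let $\cF_1$ be the bundle on $K_n(A)$ attached to $\beta=\ell/r$. By Proposition~\ref{prp:construct}(4), it is stable for $\mu(\theta)+\epsilon\omega$, which is orthogonal to $\xi$. Perturbing this class inside $\xi^\perp$, we get a $\xi$-generic pair $(K_n(A),\omega_0)$ for which $\cF_1$ is stable. By \eqref{cbeta} and \eqref{rbeta}, $\cF_1\in\sS(K_n(A),\omega_0)$. Now apply Proposition~\ref{prp:transport}.
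\end{proof}

The $a$-walls divide $B$ into chambers. By case (3a) there is a bundle $\cF$ with invariants \eqref{invariants} which is stable on one of them. We claim that if $\cF$ is stable on a chamber, then it is stable on every adjacent chamber. Let $\omega_1$ be a very general point of the common face. By Lemma~\ref{lmm:onwall} there exists $\cF'\in\cM_{\omega_1}(r,y)$. By Lemma~\ref{lmm:walls}, $\cF'$ is stable on both chambers. By item (1), applied to the first chamber, $\cF$ lies in the $\Aut^0(M)$-orbit of $\cF'$. This proves the claim.

Hence $\cF$ is stable on all chambers, and by convexity on all of $B$. This proves (3b) and (3c), and completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{Proof of Theorem~\ref{thm:four}}\label{subsec:four}
Let $n=r=2$, so that $g=1$, $R=4$ and $\kappa=1$. Write $c=u+k\delta$ with $u\in L$. The class $y=c$ satisfies \eqref{shape} if and only if $u\in2L$ and $k$ is odd. It satisfies both \eqref{shape} and \eqref{congr} if and only if $\dv(c)$ is even and $q(c)\equiv-6\pmod{16}$. In view of Theorem~\ref{thm:main}, it remains to show that there is no stable $\cF$ if $u\notin2L$ or $k$ is even. Suppose that there is one. We may assume that $(M,\omega)$ is generic.

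If $c\in4\Lambda$, then after a twist $c=0$ and $c_2(M)=8c_2(\cF)$. This is impossible, because $\int_Mc_2(M)e_1f_1=54$ by \eqref{fujiki}.

Suppose that $c\notin4\Lambda$. For $e\in L$ isotropic and $j\in\ZZ$, the transvection $t_{e,j\delta}$ replaces $k$ by $k+jq(u,e)$. If $u\notin2L$, we can choose $e$ with $q(u,e)$ odd. If $u\in2L\setminus4L$, then $k$ is even and we can choose $e$ with $q(u,e)\equiv2\pmod4$. If $u\in4L$, then $k\equiv2\pmod4$. In all cases we may therefore assume that $c\equiv\ell-2\delta\pmod{4\Lambda}$, with $\ell\in L$ of positive square. Let $A$ and $\theta$ be as in Lemma~\ref{lmm:model}. By Proposition~\ref{prp:transport} and Lemma~\ref{lmm:limit}, there is a $\mu(\theta)$ semistable bundle of rank $4$ on $K_2(A)$ with $c_1=\mu(\ell)-2\delta$ and $\Delta\sim c_2$. Here $b(R-b)/3=4/3>1$, and this contradicts \eqref{bog}.\qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

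\subsection{A bundle with a section}
Let $A=E\times E'$ be a product of elliptic curves, and let $\ell,\ell'$ be the classes of the fibers of the projections to $E$ and $E'$. Let $\cV_E$ be a stable bundle of rank $r$ and degree $1$ on $E$, and let $\cV$ be its pull-back to $A$. Then $\cV$ is simple semi-homogeneous of slope $\ell/r$, with $\rho=r$ and $\gamma=g$. The associated bundles $\cF_i$ on $K=K_n(A)$ have the invariants \eqref{invariants} for the class
\[
y_0:=2\mu(\ell)-(r-1)\delta,
\]
which satisfies \eqref{shape} and \eqref{congr}.

\begin{lmm}\label{lmm:section}
We have $H^0(K,\cF_i)\ne0$ and $H^1(K,\cF_i)=0$ for all $i$.
\end{lmm}

\begin{proof}
Let $\sigma\colon E^m\to E$ be the summation map, with kernel $N_E$, and let $\cW_E$ be the restriction of $\cV_E^{\boxtimes m}$ to $N_E$. The restriction of $\cV_E^{\boxtimes m}$ to any fiber of $\sigma$ becomes a sum of ample line bundles on a finite \'etale cover, so it has no higher cohomology. Hence $\cB:=\sigma_*(\cV_E^{\boxtimes m})$ is a vector bundle with an action of $G$, and its fiber at $0$ is $H^0(\cW_E)$. For $P\in\Pic^0(E)$ we have $\sigma^*P\cong P^{\boxtimes m}$ equivariantly, and so
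\[
H^*(E,\cB\otimes P)\cong H^*(E,\cV_E\otimes P)^{\otimes m}.
\]
This is the trivial one-dimensional representation of $G$, in degree $0$. Thus $\cB\ne0$, and the complement of $\cB^G$ in $\cB$ has zero Fourier--Mukai transform, hence is zero. So $H^0(\cW_E)$ is nonzero and $G$ acts trivially on it.

The restriction $\cW$ of $\cV^{\boxtimes m}$ to $N=N_E\times N_{E'}$ is the pull-back of $\cW_E$. It follows that $H^0(\cW)^G\ne0$ and $H^1(\cW)^G=H^0(\cW_E)\otimes H^1(\cO_{N_{E'}})^G=0$. The bundle $\Phi(\cW)$ is a sum of copies of the $\cF_i$, and these form one orbit of $A[m]$. The lemma follows from \eqref{bkr}.
\end{proof}

\subsection{A wall on which there is no stable bundle}
Let $r\ge3$. Set $\xi:=y_0/2$ if $r$ is odd, and $\xi:=y_0$ if $r$ is even. Then $\xi$ is primitive of negative square. We apply Lemma~\ref{lmm:mbm}. If $r$ is odd, then $d=1$, $t=0$ and $q(\lambda)=q(\xi)<0$. If $r$ is even, then $d=2$, $t=\pm1$ and $4q(\lambda)=2m-2m(r-1)^2<0$. In both cases $\xi$ is not MBM.

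Define the sets $\sS$ with $c=\frac R{2r}y_0$. We claim that $\sS$ is empty for $\xi$-generic pairs. Let $M'$ be a small deformation of $K$ with $\NS(M')=\ZZ\xi$. Since $H^2(\sEnd^0\cF_1)=0$, the bundle $\cF_1$ extends to a bundle $\cF'$ on $M'$; see \cite[Corollary~5.2]{OG24b}. By Lemma~\ref{lmm:section} and base change, $\cF'$ has a nonzero section. The bundle $\cF_1$ is stable for some K\"ahler class. The same holds for $\cF'$, because an irreducible Hermite--Einstein connection persists under small deformations, by the implicit function theorem.

By (M2), $\cK(M')$ is the positive cone. So it contains a class $\omega'$ orthogonal to $\xi$, and $(M',\omega')$ is $\xi$-generic. Suppose that there exists $\cG\in\sS(M',\omega')$. Every sheaf on $M'$ has $\omega'$ degree zero, so $\cG$ has no nonzero subsheaf of smaller rank. It is therefore stable for every K\"ahler class. By Theorem~\ref{thm:main}(1), it lies in the $\Aut^0(M')$-orbit of $\cF'$. Thus $\cG$ has a nonzero section, which is a contradiction because $R>1$. The claim now follows from Proposition~\ref{prp:transport}.

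Let $h\in\xi^\perp$ be any primitive integral class of positive square. A very general positive $3$-space $W\subset\xi_\RR^\perp$ containing $h$ satisfies $W^\perp\cap\Lambda=\ZZ\xi$. As in Section~\ref{subsec:paths}, $W$ is the $3$-space of a twistor family. On one member $M$ of this family the class $h$ is K\"ahler, hence ample. The pair $(M,h)$ is $\xi$-generic, and so $\cM_h(r,y_0)$ is empty.

Finally, suppose that $r=2k+1$ divides $m$. Then $\xi=\mu(\ell)-k\delta$, and we take $h:=\xi+2mk^2\mu(\ell')$. This class is primitive, $q(h,\xi)=0$ and $q(h)=2mk^2>0$. Since $2h\equiv y_0\pmod{2r\Lambda}$, the class $y=2h$ satisfies \eqref{shape} and \eqref{congr}, and $\cM_h(r,2h)=\sS(M,h)$ is empty.\qed

\appendix
\section{Equivariant semi-homogeneous vector bundles}

\subsection{Basics}
Let $T$ be an abelian variety, and let $\beta=\ell/k\in\NS(T)_\QQ$, with $\ell$ integral and $k>0$. Let $\Psi_\beta$ be the image of $(k,\varphi_\ell)\colon T\to T\times\Pic^0(T)$. We use the following results of Mukai \cite[Theorem~5.8, Proposition~7.1, Theorem~7.11]{Muk78}.
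\begin{enumerate}
\item[(S1)] There exists a simple semi-homogeneous bundle $\cV$ of slope $\beta$, and it is unique up to tensoring by $\Pic^0(T)$.
\item[(S2)] The translate of $\cV$ by $x$ is isomorphic to $\cV\otimes P$ if and only if $(x,P)\in\Psi_\beta$. In particular, the stabilizer $\Sigma(\cV)$ of $\cV$ in $\Pic^0(T)$ is $\varphi_\ell(T[k])$.
\item[(S3)] We have $\sEnd\cV\cong\bigoplus_{P\in\Sigma(\cV)}P$. Conversely, a simple bundle whose endomorphism bundle is a sum of elements of $\Pic^0(T)$ is semi-homogeneous.
\item[(S4)] The bundle $\cV$ is the direct image of a line bundle by an isogeny.
\end{enumerate}
By (S3) we have $\Delta(\cV)=0$ and $|\Sigma(\cV)|=\rk(\cV)^2$. By (S4), $\cV$ is polystable for every polarization; being simple, it is stable.

Suppose that $T$ is a surface and that $\beta=\ell/r$, where $\ell$ is divisible by no prime factor of $r$. Putting the alternating form $\ell$ in normal form, we get from (S2) that
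\begin{equation}\label{sigmasurface}
\Sigma(\cV)\cong(\ZZ/r)^2\oplus(\ZZ/r')^2,\qquad r'=r/\gcd(r,\ell^2/2).
\end{equation}

\subsection{Semi-homogeneous bundles on the kernel of the summation map}
Keep the notation of Section~\ref{subsec:setup}. Let $\cW$ be the restriction of $\cV^{\boxtimes m}$ to $N$, with the permutation action of $G$.

\begin{prp}\label{prp:summands}
There is a $G$-equivariant decomposition $\cW\cong\bigoplus_{i=1}^{\gamma^2}\cE_i^{\oplus\rho/\gamma}$ with the following properties.
\begin{enumerate}
\item The $\cE_i$ are simple semi-homogeneous bundles of rank $R_\beta$ and slope $\beta_N$, pairwise nonisomorphic as vector bundles.
\item On the fibers of $\cE_i$ over its diagonal, a transposition has the eigenvalue $-1$ with multiplicity $b_\beta$.
\item Every simple semi-homogeneous bundle of slope $\beta_N$ whose isomorphism class is $G$-invariant is isomorphic, as a vector bundle, to some $\cE_i$.
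\item The group $A[m]$ permutes the equivariant bundles $\cE_i$ transitively.
\end{enumerate}
\end{prp}

\begin{proof}
For $P\in\Sigma$, let $u_P$ span the fiber at $0$ of the summand $P\subset\sEnd\cV$, and take $u_{\cO}$ to be the identity. The $u_P$ are invertible and form a basis of $\End(\cV_0)$, and $u_Pu_{P'}$ is a multiple of $u_{P\otimes P'}$. The commutators of the $u_P$ define an alternating pairing $e$ on $\Sigma$. It is nondegenerate, because the center of $\End(\cV_0)$ consists of scalars. If $P$ is nontrivial, then $\Tr u_P=0$, because the trace is a homomorphism $P\to\cO_A$.

The group $\Pic^0(N)$ is the quotient of $\Pic^0(A)^m$ by the diagonal subgroup. So the trivial summands of $\sEnd\cW$ are the restrictions of the $P^{\boxtimes m}$, for $P\in\Sigma$. Hence evaluation at $0\in N$ identifies $\End(\cW)$ with the span of the $u_P^{\otimes m}$. In particular, every endomorphism of $\cW$ commutes with $G$. Moreover, $\End(\cW)$ is a twisted group algebra of $\Sigma$ with commutator pairing $e^m$, whose radical is $\Sigma[m]$. It is therefore a product of $\gamma^2$ matrix algebras of size $\rho/\gamma$. This gives the equivariant decomposition, with the $\cE_i$ simple and pairwise nonisomorphic.

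Let $\Sigma'\subset\Pic^0(N)$ be the image of $\Sigma^m$. Each $\mathscr Hom(\cE_i,\cE_j)$ is a summand of $\sEnd\cW$, hence a sum of elements of $\Sigma'$. So the $\cE_i$ are semi-homogeneous, they all have slope $\beta_N$, and $\Sigma(\cE_i)\subset\Sigma'$. By (S1) they have the same rank, which must be $\rho^m/(\gamma\rho)=R_\beta$. This proves (1).

Let $\pi=\sum_Pc_Pu_P^{\otimes m}$ be a projector onto a copy of $\cE_i$, and let $s$ be a transposition. On $\cW_0$ we have $\Tr(s\circ u_P^{\otimes m})=\Tr(u_P^2)\Tr(u_P)^{m-2}$. This vanishes for nontrivial $P$, because $m\ge3$. So $\Tr(s\circ\pi)=c_{\cO}\rho^{m-1}$, while $\Tr\pi=c_{\cO}\rho^m$. Thus $s$ has trace $R_\beta/\rho$ on the fiber of $\cE_i$ at $0$. Since the diagonals are connected, (2) follows.

A bundle as in (3) has the form $\cE_1\otimes P$ with $P\in\Pic^0(N)$. The class of $P$ is $G$-invariant modulo $\Sigma(\cE_1)$, hence also modulo $\Sigma'$. Now $\Pic^0(N)/\Sigma'$ is the quotient of $(\Pic^0(A)/\Sigma)^m$ by the diagonal subgroup. If the class of $(x_1,\dots,x_m)$ is fixed by the transposition $(12)$, then $(x_2-x_1,x_1-x_2,0,\dots,0)$ is diagonal, and so $x_1=x_2$ because $m\ge3$. The same holds for all transpositions, and hence $P\in\Sigma'$. Then $\cW\otimes P\cong\cW$, so $\cE_1\otimes P$ is a summand of $\cW$. This proves (3).

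Translation by $x\in A[m]$, that is, by $(x,\dots,x)\in N$, commutes with $G$. By (3) it permutes the $\cE_i$ as vector bundles. It also respects their linearizations, since of the two linearizations of $\cE_i$ ours is the one for which transpositions have positive trace. The group $\Psi_{\beta_N}$ is the image in $N\times\Pic^0(N)$ of
\[
\bigl\{(\psi_1,\dots,\psi_m)\in\Psi_\beta^m\ \big|\ \psi_1+\dots+\psi_m=0\bigr\}.
\]
By (S2), $x$ fixes $\cE_1$ if and only if there exists $\psi=(x,P)\in\Psi_\beta$ with $m\psi=0$. So the stabilizer of $\cE_1$ is the image of $\Psi_\beta[m]\to A[m]$. Both groups have order $m^4$, because $\Psi_\beta$ is an abelian surface, and the kernel is $\Sigma[m]$. Hence the orbit of $\cE_1$ has $\gamma^2$ elements. This proves (4).
\end{proof}

\end{document}
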